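\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\BS}{\mathsf{BS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}

\title[Rectifiability and $W_2$ in Banach spaces]{Rectifiability and Wasserstein distance $W_2$\\ in Hilbert and Banach spaces}
\author{Claude}
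\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
D\k{a}browski characterized the $n$-rectifiable measures on $\R^d$ by a square function of the Wasserstein flatness coefficients $\alpha_2$. We determine all separable Banach spaces in which this characterization holds: they are the spaces isomorphic to a Hilbert space. More precisely, for every $n$, the $p$-summability of the $\alpha_2$ numbers is sufficient for rectifiability exactly when the space has martingale type $p$, and their $q$-summability is necessary exactly when it has martingale cotype $q$. No bounds on densities are assumed. The only side condition is the existence of arbitrarily small doubling balls, which is automatic in finite dimensions and cannot be omitted in $\ell^2$.
\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $n\ge1$ and a separable real Banach space $X$ with $n\le\dim X\le\infty$. A finite Borel measure $\mu$ on $X$ is called \emph{$n$-rectifiable} if $\mu\ll\Hn$ and $\mu$ is carried by countably many Lipschitz images of subsets of $\R^n$.

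In $\R^d$ this property can be recognized from square functions of coefficients that measure flatness. The known proofs rely on Euclidean geometry and on the Besicovitch covering theorem. Here we ask which properties of the ambient space are really responsible for such a characterization, and we answer the question completely for the $\alpha_2$ coefficients.

\subsection{$\alpha_2$ coefficients}
For measures $\sigma,\sigma'$ of equal mass, $W_2(\sigma,\sigma')^2$ is the infimum of $\int\|y-z\|^2\,d\pi(y,z)$ over their couplings $\pi$. A \emph{flat measure} is a positive multiple of $\Hn|_L$, where $L\subset X$ is an affine $n$-plane. Given an open ball $B=B(x,r)$ with $x\in\supp\mu$, let
\[
\varphi_B(y)=\min\big(1,(3-\|y-x\|/r)_+\big)^2,\qquad
N_\mu(x,r)=\inf_\nu W_2(\varphi_B\mu,\varphi_B\nu).
\]
Here $\nu$ ranges over the flat measures whose plane meets $B$ and which satisfy $\int\varphi_B\,d\nu=\int\varphi_B\,d\mu$. We set
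\[
\alpha_{\mu,2}(x,r)=\frac{N_\mu(x,r)}{r\,\mu(3B)^{1/2}}.
\]
These coefficients are due to Tolsa \cite{T12}. The normalization is that of \cite{D1}.

\begin{theoremalph}[D\k{a}browski \cite{D1,D2}]\label{thm:A}
A Radon measure $\mu$ on Euclidean $\R^d$ is $n$-rectifiable if and only if $\int_0^1\alpha_{\mu,2}(x,r)^2\frac{dr}r<\infty$ for $\mu$-a.e. $x$.
\end{theoremalph}

We will consider the conditions
\begin{equation}\tag{$A_s$}
\int_0^1\alpha_{\mu,2}(x,r)^s\,\frac{dr}r<\infty\qquad\text{for $\mu$-a.e. }x,
\end{equation}
\begin{equation}\tag{$D$}
\limsup_{r\to0}\frac{\mu(B(x,r))}{\mu(B(x,3r))}>0\qquad\text{for $\mu$-a.e. }x.
\end{equation}
Every measure on a finite-dimensional space satisfies $(D)$; see \cite[Lemma 2.8]{T14}. In $\ell^2$ it has to be assumed, as we show in Section \ref{sec:D}.

\begin{theorem}\label{thm:hilbert}
The following are equivalent.
\begin{itemize}
\item[(a)] The $n$-rectifiable measures on $X$ are exactly the finite Borel measures satisfying $(D)$ and $(A_2)$.
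\item[(b)] $X$ is isomorphic to a Hilbert space.
\end{itemize}
\end{theorem}

\subsection{The sharp exponents}
The two halves of (a) depend on different properties of $X$. By Pisier's theorem \cite{P75}, $X$ has \emph{martingale type} $p\in(1,2]$ if and only if it has an equivalent norm with modulus of smoothness $O(t^p)$. It has \emph{martingale cotype} $q\in[2,\infty)$ if and only if it has an equivalent norm with modulus of convexity at least $ct^q$. Every space has martingale type $1$. The martingale definitions are recalled in Section \ref{sec:mart}.

\begin{theorem}\label{thm:suff}
Let $1\le p\le2$. Every finite Borel measure on $X$ satisfying $(D)$ and $(A_p)$ is $n$-rectifiable if and only if $X$ has martingale type $p$.
\end{theorem}

\begin{theorem}\label{thm:nec}
Let $2\le q<\infty$. Every $n$-rectifiable measure on $X$ satisfies $(D)$ and $(A_q)$ if and only if $X$ has martingale cotype $q$.
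\end{theorem}

Theorem \ref{thm:hilbert} follows by taking $p=q=2$ and applying Kwapie\'n's theorem \cite{Kw} that a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space. In $L^s[0,1]$, $1<s<\infty$, the theorems give the optimal exponents $p=\min(2,s)$ and $q=\max(2,s)$ for every $n$. By \cite{P75}, some exponent $p>1$ is sufficient exactly when $X$ is superreflexive, and the same class of spaces admits a necessary exponent $q<\infty$.

Let us compare these statements with earlier work. In $\R^d$, characterizations by $\beta_2$ and $\alpha$ numbers were obtained by Tolsa \cite{T15}, Azzam and Tolsa \cite{AT}, and Azzam, Tolsa and Toro \cite{ATT}. In infinite dimensions the closest results are the Reifenberg theorems of Edelen, Naber and Valtorta \cite{ENV}. Under assumptions on densities, they give sufficient conditions in terms of $\beta$ numbers. Their exponent is $2$ in Hilbert spaces, the power of smoothness when $n=1$, and $1$ otherwise. Theorem \ref{thm:suff} assumes more flatness, since $\alpha_2$ dominates $\beta_2$, but it needs no density bounds and reaches the power of smoothness for all $n$. Subsets of curves were studied by Schul \cite{S} in Hilbert space and by Badger and McCurdy \cite{BM} in uniformly smooth and uniformly convex spaces. Theorem \ref{thm:nec} uses the vector-valued Dorronsoro inequality of Hyt\"onen and Naor \cite{HN}, and its converse part is analogous to the characterization of martingale cotype by Littlewood--Paley functions in \cite{MTX}.

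For Euclidean $\R^d$ we obtain nothing beyond Theorem \ref{thm:A}, except for a shorter proof and a main lemma whose constants do not depend on $d$. We do not treat measures that are carried by Lipschitz images but are singular with respect to $\Hn$.

\section{Sketch of the proof}
Sections \ref{sec:alpha} and \ref{sec:mart} contain the tools. In Section \ref{sec:main} we reduce sufficiency to a main lemma, which is proved in Sections \ref{sec:stop}--\ref{sec:graph}. We use a stopping time argument in the tradition of \cite{DS,L}, with stopping conditions taken from \cite{AT,D1}. Our cubes, however, live in $\R^n$. We fix one linear map $P:X\to\R^n$ and describe each approximating flat measure by its slope and its density over $\R^n$. From one generation to the next, the slope changes by the gradient of a small function. The density changes by the divergence of a small vector field, up to a quadratic error. Such increments behave like martingale differences, so a single inequality controls the big angle, high density and low density cubes. We never need a projection of norm one.

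Necessity is proved in Section \ref{sec:nec}. We transport $\mu$ onto a Lipschitz graph, make its density constant, and then straighten the graph. Only the last step depends on the geometry of $X$. In Section \ref{sec:ex} we convert martingales which violate type or cotype into measures.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Until the end of Section \ref{sec:graph}, constants depend only on $n$, $p$ and the martingale type constant, unless stated otherwise. We abbreviate $\alpha=\alpha_{\mu,2}$. Lebesgue measure is denoted by $\Ln$ or $|\cdot|$, and image measures by $f_\#\mu$.

$\D_k$ is the family of half-open dyadic cubes of $\R^n$ with side $2^{-k}$. A cube $Q$ has side $\ell(Q)$ and center $z_Q$. Two cubes of $\D_k$ are \emph{adjacent} if their closures meet; this includes equal cubes. $E_k$ denotes averaging over the cubes of $\D_k$, and $\Delta_k=E_{k+1}-E_k$.

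\section{Estimates of $\alpha_2$ coefficients}\label{sec:alpha}
Let $B=B(x,r)$, $m=\mu(3B)$ and $a>\alpha(x,r)$. Then there is a flat measure $\nu$, on a plane $L$ meeting $B$, and a coupling of $\varphi_B\mu$ and $\varphi_B\nu$ with quadratic cost at most $a^2r^2m$. Since $\varphi_B=1$ on $2B$, the Cauchy--Schwarz and Chebyshev inequalities give
\begin{gather}
\Big|\int f\,d\mu-\int f\,d\nu\Big|\le a\,r\,m\lip(f)\quad\text{if $f$ vanishes outside }2B,\label{eq:lip}\\
\int_{2B}\dist(y,L)^2\,d\mu(y)\le a^2r^2m,\label{eq:beta}\\
\mu(B(x,s))\le\nu(B(x,s+h))+a^2r^2h^{-2}m\quad\text{for }s\le2r,\ h>0.\label{eq:balls}
\end{gather}
Inequality \eqref{eq:balls} also holds with $\mu$ and $\nu$ interchanged, with the same $m$.

\begin{lemma}\label{lem:doubling}
There is $D_0=D_0(n)$ with the following property. If the inequalities in $(D)$ and $(A_p)$ hold at $x\in\supp\mu$, then $\mu(B(x,2r))\le D_0\,\mu(B(x,r))$ for all small $r$.
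\end{lemma}
\begin{proof}
Put $M(r)=\mu(B(x,r))$. We claim that there is $c=c(n)>0$ such that, for every $\delta>0$ and all $r<r_\delta$,
\begin{equation}\label{eq:prop}
M(r)\ge\delta M(3r)\quad\Longrightarrow\quad M(r/6)\ge cM(r).
\end{equation}
The conclusion implies the hypothesis at radius $r/6$ with $\delta=c$. So the lemma follows by iteration, starting from a small radius given by $(D)$.

If $\nu$ is flat and its plane is at distance $d$ from $x$, then for some $\kappa>0$
\begin{equation}\label{eq:profile}
\kappa(s-d)_+^n\le\nu(B(x,s))\le\kappa(s+d)^n,\qquad \nu(B(x,s))=0\text{ for }s\le d.
\end{equation}
Below we use \eqref{eq:balls} with $h=r/1000$, at radii selected from intervals of fixed logarithmic length. By $(A_p)$ they can be selected so that $\alpha\to0$ as $r\to0$. Under the hypothesis of \eqref{eq:prop}, all the errors are then $o(M(r))$.

Select a radius in $[0.9r,r]$, and let $\nu$, $\kappa$ and $d<r$ correspond to it. By \eqref{eq:balls} and \eqref{eq:profile}, $\kappa r^n\gtrsim M(r)$. Suppose that $d\ge r/20$. Then
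\[
M(1.1d)\gtrsim M(r),\qquad M(0.9d)=o(M(r)).
\]
Select a second radius in $[0.6d,0.65d]$, with corresponding $\kappa'$ and $d'<0.65d$. The first relation gives $\kappa'r^n\gtrsim M(r)$. Hence $M(0.9d)\gtrsim M(r)$, contrary to the second relation. Thus $d<r/20$, and $M(r/6)\ge\kappa(r/10)^n-o(M(r))\gtrsim M(r)$.
\end{proof}

For upper bounds we use Peyre's inequality \cite{Pe}. If $\sigma,\omega$ are measures of equal mass on $\R^n$, then
\begin{equation}\label{eq:peyre}
W_2(\sigma,\omega)\le2\sup\Big\{\int f\,d(\sigma-\omega):\ f\in C^1,\ \int|\nabla f|^2d\omega\le1\Big\}.
\end{equation}
A log-concave measure $\omega$ whose support has diameter $R$ satisfies the Poincar\'e inequality with constant $CR^2$; see \cite{KLS}. For such $\omega$, and $u\ge0$ with mean value $t>0$, \eqref{eq:peyre} yields
\begin{equation}\label{eq:logconc}
W_2(u\omega,t\omega)\lesssim R\,t^{-1/2}\|u-t\|_{L^2(\omega)}.
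\end{equation}
By John's theorem this remains true on any $n$-plane of $X$.

The next lemma plays the role of Tolsa's localization theorem for $W_2$ \cite{T12}.

\begin{lemma}\label{lem:window}
Let $B=B(x,r)$, and let $\nu$ be a flat measure on a plane $L$ meeting $B$. Suppose that $U\supset3B$ and $L\cap3B\subset V\subset L\cap C_0B$ are Borel sets with $\mu(U)=\nu(V)$. Then
\[
N_\mu(x,r)\le C(n,C_0)\,W_2(\mu|_U,\nu|_V).
\]
\end{lemma}
\begin{proof}
Assume $r=1$, and write $\varphi=\varphi_B$, $w=W_2(\mu|_U,\nu|_V)$ and $\omega=\varphi\nu$. Disintegrate an optimal coupling as $d\pi_z(y)\,d\nu|_V(z)$. Put $h(z)=\int\varphi\,d\pi_z$ on $V$, and $h=0$ elsewhere. Weighting the coupling by $\varphi(y)$ shows that $W_2(\varphi\mu,h\nu)\le w$. Since $\sqrt\varphi$ is $1$-Lipschitz, Minkowski's inequality in $L^2(\pi_z)$ gives
\[
\int(\sqrt h-\sqrt\varphi)^2\,d\nu\le w^2.
\]
Let $h_1=\min(h,4\varphi)$ and $h_2=h-h_1$. It follows that
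\[
\int h_2\,d\nu\le4w^2,\qquad\int(h_1/\varphi-1)^2\,d\omega\le9w^2.
\]
It suffices to transport each of $h_1\nu$ and $h_2\nu$ to a multiple of $\omega$ at quadratic cost $\lesssim w^2$. For $h_2\nu$ any coupling will do. Let $t$ be the $\omega$-mean of $h_1/\varphi$. If $t<1/2$, then $\omega(X)\le36w^2$, and any coupling will do for $h_1\nu$ as well. If $t\ge1/2$, we apply \eqref{eq:logconc}. This is allowed because $\sqrt\varphi$ is concave on $3B$.
\end{proof}

\section{Martingale type and cotype}\label{sec:mart}
A space $Y$ has martingale type $p$ if all $Y$-valued martingales satisfy
\[
\E\|M_N\|^p\le C\Big(\E\|M_0\|^p+\sum_{k=1}^N\E\|M_k-M_{k-1}\|^p\Big).
\]
It has martingale cotype $q$ if the reverse inequality holds with exponent $q$. In both cases it is enough to test \emph{dyadic} martingales
\[
M_k=\sum_{j\le k}\epsilon_j\,d_j(\epsilon_1,\dots,\epsilon_{j-1}),
\]
where the $\epsilon_j$ are independent random signs \cite{P75}, \cite[Chapter 10]{P16}. We write $M^*=\max_k\|M_k\|$ and $S_s=(\sum_j\|d_j\|^s)^{1/s}$. A closed subspace of finite codimension has the same martingale type and cotype as the whole space.

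\begin{lemma}\label{lem:bumps}
Let $Y$ have martingale type $p\in[1,2]$. For $k\ge0$, let $v_k:\R^n\to Y$ be $C^2$ and let $b_k\ge0$ be constant on each cube of $\D_k$. Suppose that
\begin{equation}\label{eq:bumps}
\|\nabla^jv_k\|\le2^{k(j-1)}b_k,\qquad j=0,1,2.
\end{equation}
Then, for $1\le i\le n$,
\[
\int\sup_m\Big\|\sum_{k<m}\partial_iv_k\Big\|^p\,dz\lesssim\sum_k\|b_k\|_p^p.
\]
\end{lemma}
\begin{proof}
For $p=1$ this is the triangle inequality. Let $p>1$, $\gamma=1-1/p$ and $u_k=\partial_iv_k$. We may assume that only finitely many $v_k$ are nonzero.

For $j\ge k$ we have $\|u_k-E_ju_k\|\lesssim2^{k-j}b_k$ pointwise. For $j<k$ and $R\in\D_j$, integration in the $i$-th variable gives $\|\int_Ru_k\|\lesssim\int_{R'}b_k$. Here $R'$ is the union of the cubes of $\D_k$ in $R$ that touch $\partial R$. As $|R'|\lesssim2^{j-k}|R|$, H\"older's inequality gives $\|E_ju_k\|_p\lesssim2^{-\gamma(k-j)}\|b_k\|_p$.

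Put $u=\sum_ku_k$ and $e_j=\sum_k2^{-\gamma|j-k|}\|b_k\|_p$, so that $\sum_je_j^p\lesssim\sum_k\|b_k\|_p^p$. We have shown that
\[
\|E_0u\|_p\lesssim e_0,\qquad\|\Delta_ju\|_p\lesssim e_j,\qquad\Big\|E_mu-\sum_{k<m}u_k\Big\|_p\lesssim e_m.
\]
Martingale type and Doob's inequality bound $\int\sup_m\|E_mu\|^p$ by $C\sum_je_j^p$. The last estimate, raised to the power $p$ and summed over $m$, finishes the proof.
\end{proof}

The following lemma is an instance of Burkholder's good-$\lambda$ method \cite{B}.

\begin{lemma}\label{lem:bad}
Let $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $Y$ does not have martingale type $p$, then some finite dyadic martingale in $Y$ satisfies $S_p\le\varepsilon$ everywhere and $\Pb(M^*>1)\ge1/2$.
\item[(b)] If $Y$ does not have martingale cotype $q$, then some finite dyadic martingale in $Y$ satisfies $M^*\le\varepsilon$ everywhere and $\Pb(S_q>1)\ge1/2$.
\end{itemize}
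\end{lemma}
\begin{proof}
We may take $\varepsilon<1$. Note that $\|d_{k+1}\|$ is known at time $k$.

(a) Suppose that there is no such martingale. If $S_p\le\varepsilon$, restart $M$ whenever it has moved by more than $1$ since the last restart. This shows that $\Pb(M^*>2j)\le2^{-j}$. Now take any finite dyadic martingale, and let $\lambda>0$, $0<\delta<1/4$. Start it when $\|M_k\|$ first exceeds $\lambda$, and stop it just before the partial sum defining $S_p$ exceeds $\delta\lambda$. On $\{M^*>2\lambda,\ S_p\le\delta\lambda\}$ the new martingale reaches norm $\lambda/2$. By conditioning and scaling,
\[
\Pb(M^*>2\lambda,\ S_p\le\delta\lambda)\le\eta(\delta)\,\Pb(M^*>\lambda),
\]
where $\eta(\delta)\to0$ as $\delta\to0$. Integrating in $\lambda$ gives $\E(M^*)^p\le C\,\E S_p^p$, a contradiction.

(b) Suppose that there is no such martingale. Restarting shows that $M^*\le\varepsilon/2$ implies $\Pb(S_q^q>2j)\le2^{-j}$. Given any finite dyadic martingale, start it when the partial sum defining $S_q$ first exceeds $\lambda$. Stop it at the first $k$ with $\|M_k\|>\delta\lambda$ or $\|d_{k+1}\|>2\delta\lambda$. The new martingale is bounded by $6\delta\lambda$, and its $S_q$ is at least $\lambda$ on $\{S_q>2\lambda,\ M^*\le\delta\lambda\}$. So this event has probability at most $\eta(\delta)\Pb(S_q>\lambda)$. Hence $\E S_q^q\le C\,\E(M^*)^q$, and Doob's inequality gives a contradiction.
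\end{proof}

\section{Main Lemma}\label{sec:main}
\begin{lemma}\label{lem:main}
Let $X$ have martingale type $p\in[1,2]$. There is $\varepsilon>0$ with the following property. Let $G\subset\supp\mu$ be closed, $x_0\in G$ and $r_0>0$. Suppose that
\[
\int_0^{r_0}\alpha(x,r)^p\,\frac{dr}r\le\varepsilon\qquad\text{for all }x\in G,
\]
and that for all $r\le r_0$
\[
\mu(B(x_0,2r))\le D_0\,\mu(B(x_0,r)),\qquad\mu(B(x_0,r)\setminus G)\le\varepsilon\mu(B(x_0,r)).
\]
Then $G$ contains a bi-Lipschitz image $\Gamma$ of a compact subset of $\R^n$ such that $\mu(\Gamma)\gtrsim\mu(B(x_0,r_0))$ and $\mu|_\Gamma\ll\Hn$.
\end{lemma}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:suff} using Lemma \ref{lem:main}]
By exhaustion, it is enough to find a rectifiable piece of positive measure in any Borel set $E$ with $\mu(E)>0$. By $(A_p)$ and inner regularity, $E$ contains a compact set $G$ of positive measure on which the first hypothesis holds for small $r_0$. By Lemma \ref{lem:doubling}, $\mu$ is pointwise doubling almost everywhere. The Lebesgue density theorem holds for such measures \cite[Section 3.4]{HKST}. So almost every $x_0\in G$ satisfies the remaining hypotheses when $r_0$ is small.
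\end{proof}

We now begin the proof of Lemma \ref{lem:main}. Put $\eta=\varepsilon^{1/p}$. We fix a large constant $K=K(n)$, and $\varepsilon$ will be small in terms of $K$.

Choose $\rho\in[r_0/4,r_0/3]$ with $\alpha(x_0,\rho)\lesssim\eta$, and rescale so that $\rho=K^2$. Let $B_0=B(x_0,\rho)$, and let $\nu_0$, $L_0$ be as in \eqref{eq:lip}, with $a\approx\eta$. By doubling, $\mu(B(x_0,1))\approx\mu(3B_0)$, so \eqref{eq:beta} gives $\dist(x_0,L_0)<2$. After a translation, $0\in L_0$ and $\|x_0\|<2$. The theorems of John and Hahn--Banach provide linear maps $T:\R^n\to L_0$ and $P:X\to\R^n$ with
\[
PT=\mathrm{id},\qquad\|T\|\le\sqrt n,\qquad\|P\|\le\sqrt n.
\]
We multiply $\mu$ by a constant so that $\nu_0=T_\#\Ln$. Then $\mu(3B_0)\approx1$.

\section{Stopping cubes}\label{sec:stop}
\subsection{Charts}
A \emph{chart} is a pair $(A,c)$, where $c\in[1/3,3]$ and $A:\R^n\to X$ is affine, with $PA=\mathrm{id}$ and $\|\nabla A\|\le\sqrt n+2$. Its flat measure is $\nu=cA_\#\Ln$. Let $Q$ be a cube of side $\ell$, and put $B_Q=B(A(z_Q),K\ell)$. We say that the chart \emph{fits $Q$ with error $a$} if
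\begin{gather}
\Big|\int f\,d\mu-\int f\,d\nu\Big|\le a\,\ell^{n+1}\lip(f)\quad\text{if $f$ vanishes outside }B_Q,\label{eq:fit1}\\
\int_{B_Q}\|y-A(Py)\|^2\,d\mu(y)\le a^2\ell^{n+2}.\label{eq:fit2}
\end{gather}
Since $AP$ is a Lipschitz retraction onto $A(\R^n)$, the quantity $\|y-A(Py)\|$ is comparable to the distance from $y$ to that plane. We compare two charts by
\[
d_Q\big((A,c),(A',c')\big)=|c-c'|+\|\nabla A-\nabla A'\|+\ell^{-1}\|A(z_Q)-A'(z_Q)\|.
\]

\begin{lemma}\label{lem:close}
Let $\nu$ be the flat measure of a chart $(A,c)$, and let $\nu'$ be any flat measure. Suppose that $|\int f\,d(\nu-\nu')|\le b\,\ell^{n+1}\lip(f)$ whenever $f$ vanishes outside $\frac14B_Q$. If $b$ is small enough, then $\nu'=c'A'_\#\Ln$, where $A'$ is affine, $PA'=\mathrm{id}$, and $d_Q((A,c),(A',c'))\lesssim b$.
\end{lemma}
\begin{proof}
Let $L'$ be the plane of $\nu'$. Let $\chi$ be a cutoff equal to $1$ on $\frac18B_Q$ and to $0$ outside $\frac14B_Q$, with $\lip(\chi)\lesssim1/\ell$. Testing with $\chi\min(\dist(\cdot,L'),\ell)$ gives
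\[
\int_Q\min\big(\dist(Az,L'),\ell\big)\,dz\lesssim b\,\ell^{n+1}.
\]
The function $\dist(Az,L')$ is the norm of an affine map into a quotient of $X$. Composing with a norming functional, we see that it is comparable to its supremum over $Q$ on at least half of $Q$. Hence that supremum is $\lesssim b\ell$.

Interpolating at $n+1$ affinely independent vertices of $Q$, we find an affine map $\tilde A:\R^n\to L'$ with $\|\tilde A-A\|\lesssim b\ell$ on $Q$. Then $P\tilde A$ is invertible, and $A'=\tilde A\circ(P\tilde A)^{-1}$ parametrizes $L'$ and satisfies the required estimates. Finally, let $\zeta$ be a bump function on $Q$. Testing with $\chi(y)\zeta(Py)$ gives $|c-c'|\lesssim b$.
\end{proof}

\subsection{Construction of the tree}
We define families $\Tree_k\subset\D_k$ inductively. Each $Q\in\Tree_k$ will carry a chart $(A_Q,c_Q)$ which fits it with error $a_Q\lesssim\eta$ and satisfies
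\begin{equation}\label{eq:tree}
\|\nabla A_Q-T\|\le1,\qquad1/2\le c_Q\le2.
\end{equation}
Let $\Tree_0$ consist of the unit cubes in $[-5,5)^n$, with the chart $(T,1)$ and error $C\eta$.

Call $R\in\D_{k+1}$ \emph{eligible} if all cubes adjacent to its parent $Q$ belong to $\Tree_k$. For such $R$ put
\[
U_R=\{y:\ Py\in R,\ \|y-A_Q(Py)\|\le\ell(R)\}.
\]
By \eqref{eq:fit1} and \eqref{eq:tree}, $\mu(U_R)\ge|R|/4$. If $\mu(G\cap U_R)<|R|/8$, we put $R$ in the family $\BS$ (``big square function'').

Otherwise, let $I_R=[0.55K\ell(R),0.6K\ell(R)]$. Choose $x\in G\cap U_R$ and $r\in I_R$ so that $\alpha(x,r)^p$ is at most its mean over $(G\cap U_R)\times I_R$ with respect to $d\mu\,\frac{dr}r$. Then
\begin{equation}\label{eq:choice}
\alpha(x,r)\lesssim\eta,\qquad\alpha(x,r)^p|R|\lesssim\int_{G\cap U_R}\int_{I_R}\alpha(y,s)^p\,\frac{ds}s\,d\mu(y).
\end{equation}
Since $K$ is large, $\frac14B_Q\subset B(x,2r)$ and $B(x,3r)\subset0.95B_Q$. In particular $\mu(B(x,3r))\lesssim|R|$, by \eqref{eq:fit1} and $a_Q\le1$.

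Take the flat measure given by \eqref{eq:lip}--\eqref{eq:beta} with $a=\alpha(x,r)+\eta\ell(R)$. By Lemma \ref{lem:close}, it is the flat measure of a chart $(A_R,c_R)$, and $B_R\subset B(x,2r)$. This chart fits $R$ with error $a_R=Ca\lesssim\eta$, where $C$ does not depend on the previous steps. Moreover,
\begin{equation}\label{eq:near}
d_Q\big((A_Q,c_Q),(A_R,c_R)\big)\lesssim a_Q+a_R.
\end{equation}
We put $R$ in
\begin{itemize}
\item $\BA$ (``big angle'') if $\|\nabla A_R-T\|>1$,
\item $\HD$ (``high density'') if $c_R>2$,
\item $\LD$ (``low density'') if $c_R<1/2$,
\end{itemize}
and in $\Tree_{k+1}$ if none of these occurs. Let $\Tree=\bigcup_k\Tree_k$ and $\Stop=\BS\cup\BA\cup\HD\cup\LD$. The cubes of $\Stop$ are pairwise disjoint.

\subsection{Properties of cubes in $\Tree$}
\begin{lemma}\label{lem:tree}
Estimate \eqref{eq:near} also holds for adjacent cubes $Q,R\in\Tree_k$. Furthermore,
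\[
\sum_{Q\in\Tree}a_Q^p|Q|\lesssim\varepsilon,\qquad\sum_{R\in\BS}|R|\lesssim\varepsilon.
\]
\end{lemma}
\begin{proof}
The first claim is trivial for $k=0$. For $k\ge1$, the parents of $Q$ and $R$ are adjacent. By induction and \eqref{eq:near}, the $d_Q$-distance between the charts of $Q$ and $R$ is at most $1$ if $\eta$ is small. Hence $\frac14B_Q\subset B_R$. Now \eqref{eq:fit1} and Lemma \ref{lem:close} give \eqref{eq:near}, with a constant independent of $k$.

Summing \eqref{eq:near} over the ancestors of $Q\in\Tree$ gives $\|A_Q-T\|\lesssim\eta$ on $Q$. So all the sets $U_R$ lie in $B_0$. Disjoint cubes have disjoint sets $U_R$, and different generations have disjoint intervals $I_R$. The first sum is therefore controlled by \eqref{eq:choice}. For $R\in\BS$ we have $|R|\le8\mu(U_R\setminus G)$, and $\mu(B_0\setminus G)\lesssim\varepsilon$.
\end{proof}

\section{Small measure of cubes from $\BA$, $\HD$ and $\LD$}
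On each $S\in\D_k$, let $b_k$ be the sum of $a_Q$ over the cubes $Q\in\Tree_k\cup\Tree_{k+1}$ contained in $3S$. By Lemma \ref{lem:tree},
\begin{equation}\label{eq:b}
b_k\lesssim\eta,\qquad\sum_k\|b_k\|_p^p\lesssim\varepsilon.
\end{equation}
Let $\{\theta_Q\}_{Q\in\D_k}$ be a smooth partition of unity on $\R^n$, with $\supp\theta_Q\subset\frac32Q$ and $|\nabla^j\theta_Q|\lesssim2^{kj}$ for $j\le2$. Write $Q_k(z)$ for the cube of $\D_k$ containing $z$. We will use the following consequence of the construction:
\begin{equation}\label{eq:full}
\parbox{0.8\textwidth}{if $z$ lies in an eligible cube of $\D_{m+1}$, then for each $k\le m$ all cubes adjacent to $Q_k(z)$ belong to $\Tree_k$.}
\end{equation}

\begin{lemma}\label{lem:BA}
We have $\sum_{R\in\BA}|R|\lesssim\varepsilon$.
\end{lemma}
\begin{proof}
Define
\[
F_k=\sum_{Q\in\Tree_k}\theta_QA_Q,\qquad v_k=\sum_{Q\in\Tree_k}\ \sum_{Q'\in\Tree_{k+1}}\theta_Q\theta_{Q'}(A_{Q'}-A_Q).
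\]
If $\theta_Q\theta_{Q'}\not\equiv0$, then $Q$ is adjacent to the parent of $Q'$. By \eqref{eq:near} and Lemma \ref{lem:tree}, $v_k$ satisfies \eqref{eq:bumps} with $Cb_k$ in place of $b_k$.

Let $z\in R\in\BA\cap\D_{m+1}$. By \eqref{eq:full}, near $z$ we have $F_0=T$ and $v_k=F_{k+1}-F_k$ for $k<m$. Also $\|\nabla F_m(z)-\nabla A_R\|\lesssim\eta$. Therefore $\|\sum_{k<m}\nabla v_k(z)\|\ge1/2$. The claim follows from Lemma \ref{lem:bumps}, \eqref{eq:b} and Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:HD}
We have $\sum_{R\in\HD\cup\LD}|R|\lesssim\varepsilon$.
\end{lemma}
\begin{proof}
Fix a smooth even function $\zeta$ with integral $1$, supported in the unit ball of $\R^n$. Put
\[
\zeta_k(z)=2^{kn}\zeta(2^kz),\qquad Z_k(z)=z\int_{2^k}^{2^{k+1}}s^{n-1}\zeta(sz)\,ds.
\]
Then $\dv Z_k=\zeta_{k+1}-\zeta_k$ and $\int Z_k=0$. The field $Z_k$ is supported in $\{|z|\le2^{-k}\}$, and $|\nabla^jZ_k|\lesssim2^{k(n-1+j)}$ for $j\le3$.

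For $Q\in\Tree_k$ let
\[
\chi_Q(y)=\min\big(1,(2-2^k\|y-A_Q(Py)\|)_+\big),
\]
and for $z\in3Q$ define
\[
g_Q(z)=\int\zeta_k(z-Py)\chi_Q(y)\,d\mu(y),\qquad w_Q(z)=\int Z_k(z-Py)\chi_Q(y)\,d\mu(y).
\]
The integrands vanish outside $B_Q$. If $\mu$ is replaced by the flat measure of the chart, the integrals become $c_Q$ and $0$. So \eqref{eq:fit1} gives
\[
|g_Q-c_Q|\lesssim a_Q,\qquad|\nabla^jw_Q|\lesssim2^{k(j-1)}a_Q\quad(j=0,1,2).
\]
Thus $w_k=\sum_{Q\in\Tree_k}\theta_Qw_Q$ satisfies \eqref{eq:bumps} with $Cb_k$ in place of $b_k$.

Let $z\in R\in(\HD\cup\LD)\cap\D_{m+1}$. Fix $k<m$, and write $Q=Q_k(z)$ and $Q'=Q_{k+1}(z)$. Let $S$ be either $Q'$ or a cube adjacent to $Q$. On the set $\{|Py-z|\le2^{-k}\}$, the difference $\chi_S-\chi_Q$ vanishes unless $y\in B_Q$ and $\|y-A_Q(Py)\|\ge2^{-k-2}$. By \eqref{eq:fit2},
\[
\int_{|Py-z|\le2^{-k}}|\chi_S-\chi_Q|\,d\mu\lesssim a_Q^2\,2^{-kn}.
\]
By \eqref{eq:full}, $w_k=w_Q+\sum_S\theta_S(w_S-w_Q)$ near $z$, the sum being over the adjacent cubes. Applying the last estimate first to these cubes and then to $Q'$, we get
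\[
\dv w_k(z)=\dv w_Q(z)+O(a_Q^2)=g_{Q'}(z)-g_Q(z)+O(a_Q^2).
\]
Now $g_{Q_0(z)}(z)=1+O(\eta)$ and $g_{Q_m(z)}(z)=c_R+O(\eta)$. Summing over $k$, and using $p\le2$, we obtain
\[
\frac14\le\Big|\sum_{k<m}\dv w_k(z)\Big|+C\sum_kb_k(z)^p.
\]
The scalar case of Lemma \ref{lem:bumps} and \eqref{eq:b} show that the set of such $z$ has measure $\lesssim\varepsilon$.
\end{proof}

\section{Construction of the Lipschitz graph}\label{sec:graph}
A cube of $\D_k\setminus\Tree_k$, $k\ge1$, either belongs to $\Stop$ or is not eligible. In the second case some cube of $\D_{k-1}\setminus\Tree_{k-1}$ is adjacent to its parent. The centers of the two cubes are then within $\frac54\,2^{-(k-1)}$ in the maximum norm. Iterating, we see that every dyadic cube in $[0,1)^n$ which is not in $\Tree$ lies in $7R$ for some $R\in\Stop$.

By Lemmas \ref{lem:tree}, \ref{lem:BA} and \ref{lem:HD}, if $\varepsilon$ is small there is a compact set $Z\subset[0,1)^n$ with $|Z|\ge1/2$ such that $Q_k(z)\in\Tree$ for all $z\in Z$ and all $k$. By \eqref{eq:near}, the limit $F(z)=\lim_kA_{Q_k(z)}(z)$ exists for $z\in Z$, and
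\begin{equation}\label{eq:F}
\|F(z)-A_{Q_k(z)}(z)\|\lesssim\eta2^{-k}.
\end{equation}
We have $PF(z)=z$. Also $F(z)\in G$, because $G$ is closed and meets $U_{Q_k(z)}$ for every $k\ge1$. If $2^{-k-1}<|z-z'|_\infty\le2^{-k}$, then $Q_k(z)$ and $Q_k(z')$ are adjacent. So Lemma \ref{lem:tree} and \eqref{eq:F} show that $F$ is Lipschitz, and hence bi-Lipschitz.

Let $\Gamma=F(Z)$. By \eqref{eq:fit1} and \eqref{eq:F}, $\mu(B(x,r))\approx r^n$ for $x\in\Gamma$ and $r\le1$. The upper bound gives $\mu|_\Gamma\ll\Hn$. For small $r$, the set $\Gamma$ contains $\gtrsim r^{-n}$ points at mutual distances at least $2r$. Its $r$-neighborhood therefore has measure $\gtrsim1$. Since $\Gamma$ is compact, $\mu(\Gamma)\gtrsim1$. This proves Lemma \ref{lem:main}.

\section{The necessary condition}\label{sec:nec}
We prove the ``if'' part of Theorem \ref{thm:nec}. Let $X$ have martingale cotype $q$, and let $\mu$ be $n$-rectifiable. We need the following result.

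\begin{theoremalph}[Hyt\"onen and Naor \cite{HN}]\label{thm:HN}
If $Y$ has martingale cotype $q$ and $g:\R^n\to Y$ is Lipschitz with compact support, then
\[
\int_{\R^n}\int_0^\infty\inf_{A\text{ affine}}\frac1{r^n}\int_{B(z,r)}\frac{\|g-A\|^q}{r^q}\,d\Ln\,\frac{dr}r\,dz<\infty.
\]
\end{theoremalph}

\subsection{Reduction to a graph}
Lipschitz maps from subsets of $\R^n$ to a Banach space extend to $\R^n$ \cite{JLS}. Since $X$ is reflexive, a Lipschitz map $f:\R^n\to X$ is differentiable almost everywhere. By the area formula \cite{Ki}, the set where $Df$ does not exist or is not injective has $\Hn$-null image.

The remaining set splits into countably many pieces of the following kind. There are bounded linear maps $T,P$ with $PT=\mathrm{id}$ such that $f-T$ has Lipschitz constant at most $1/(2\|P\|)$ on the piece. Then $Pf$ is bi-Lipschitz on the piece, and $f\circ(Pf)^{-1}-T$ extends to a Lipschitz map from $\R^n$ to $\ker P$. Hence $\mu$ is carried by countably many sets
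\[
\Gamma=F(\R^n),\qquad F\text{ Lipschitz},\quad PF=\mathrm{id}.
\]
We fix one of them, and allow constants to depend on $F,P,T$.

We have $P_\#(\mu|_\Gamma)\ll\Ln$. Differentiating this measure and $\lambda=P_\#\mu$, we find that $\mu(B(x,r))\approx_xr^n$ for $\mu$-a.e. $x\in\Gamma$ and small $r$. This gives $(D)$.

\subsection{Transport to a plane}
For $Q\in\D_k$, $k\ge0$, put
\[
V_Q=\{y:\ Py\in Q,\ \|y-F(Py)\|\le2^{-k}\},\qquad c_Q=\mu(V_Q)/|Q|.
\]
Apply Theorem \ref{thm:HN} in $\ker P$ to cutoffs of $F-T$. We obtain affine maps $A_Q$ with $PA_Q=\mathrm{id}$ such that
\begin{equation}\label{eq:dor}
\sum_{Q\ni z}\frac1{|Q|}\int_Q\frac{\|F-A_Q\|^q}{\ell(Q)^q}\,d\Ln<\infty\qquad\text{for a.e. }z.
\end{equation}
Let $w_Q=W_2\big(\mu|_{V_Q},\,c_Q(A_Q)_\#(\Ln|_Q)\big)$.

\begin{lemma}\label{lem:w}
For $\mu$-a.e. $x\in\Gamma$ we have $\sum_{Q\ni Px}\big(w_Q^2\,\ell(Q)^{-n-2}\big)^{q/2}<\infty$.
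\end{lemma}
\begin{proof}
For $\mu$-a.e. $x\in\Gamma$, the numbers $c_Q$ with $Q\ni Px$ are bounded above and below. Let $\lambda_k$ be the image under $P$ of the restriction of $\mu$ to $\{\|y-F(Py)\|\le2^{-k}\}$. For $Q\in\D_k$ the triangle inequality gives
\[
w_Q^2\lesssim\int_{V_Q}\|y-F(Py)\|^2d\mu+W_2(\lambda_k|_Q,c_Q\Ln|_Q)^2+c_Q\int_Q\|F-A_Q\|^2d\Ln.
\]
The last term is handled by \eqref{eq:dor} and H\"older's inequality. For the others we use that $q\ge2$, together with the following observation: if $e_Q\ge0$ and $\sum_Qe_Q\ell(Q)^{-2}<\infty$, then $\sum_{Q\ni z}e_Q\ell(Q)^{-n-2}<\infty$ for a.e. $z$. This applies to the first term, by summing a geometric series for each $y$.

For the middle term fix $M>\mu(X)$. Let $\mathcal B$ be the family of maximal dyadic cubes $R$ with $\lambda(R)>M|R|$. Their union has measure at most $\mu(X)/M$. Since $M$ is arbitrary, it suffices to treat cubes $Q$ which are not contained in any of them.

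Spread the mass $\lambda_k(R)$ uniformly over each $R\in\mathcal B$. This turns $\lambda_k$ into a measure with density $h_k$, where
\[
0\le h_{k+1}\le h_k\le2^nM,\qquad\|h_0\|_1\le\mu(X).
\]
Inside $Q$ the quadratic cost of this operation is $\lesssim\sum_{R\in\mathcal B,\,R\subset Q}\ell(R)^2\lambda(R)$, and the observation applies to this quantity.

Next, by \eqref{eq:peyre} and the Poincar\'e inequality on the cubes of $\D_{k+j}$,
\begin{align*}
c_Q\,W_2(h_k\Ln|_Q,c_Q\Ln|_Q)^2&\lesssim\Big(\sum_{j\ge0}2^{-k-j}\|\Delta_{k+j}h_k\|_{L^2(Q)}\Big)^2\\
&\lesssim\ell(Q)^2\sum_{j\ge0}2^{-j}\|\Delta_{k+j}h_k\|^2_{L^2(Q)}.
\end{align*}
It remains to bound $\sum_k\|\Delta_{k+j}h_k\|_2^2$ uniformly in $j$. We have
\begin{align*}
\|\Delta_{k+j}h_k\|_2^2&=\|E_{k+j+1}h_k\|_2^2-\|E_{k+j}h_k\|_2^2\\
&\le\|E_{k+j+1}h_{k+1}\|_2^2-\|E_{k+j}h_k\|_2^2+2^{n+1}M\|h_k-h_{k+1}\|_1.
\end{align*}
Since $h_k$ decreases, the sum over $k$ telescopes and is $\lesssim M\mu(X)$.
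\end{proof}

Lemma \ref{lem:w} holds equally for each of the $3^n$ dyadic grids of the one-third trick. Let $x\in\Gamma$ be typical for all of them, with $F$ differentiable at $Px$. For a small ball $B=B(x,r)$, one of the grids contains a cube $Q$ with $\ell(Q)\approx r$ and $3B\subset V_Q$. By \eqref{eq:dor} and differentiability, $\sup_Q\|F-A_Q\|=o(r)$. So the plane $L=A_Q(\R^n)$ meets $B$, and $L\cap3B\subset A_Q(Q)\subset CB$. Lemma \ref{lem:window} gives
\[
\alpha(x,r)^2\lesssim_xw_Q^2\,\ell(Q)^{-n-2}.
\]
Each cube is used for a set of radii of bounded logarithmic length, and $\alpha\le6$ always. Hence $(A_q)$ holds.

\section{Counterexamples}\label{sec:ex}
We finish the proofs of Theorems \ref{thm:suff} and \ref{thm:nec} with martingale versions of the snowflake examples in \cite{ENV,BM}.

Let $r_m(t)=(-1)^{\lfloor2^mt\rfloor}$. Given a dyadic martingale and integers $0=m_0<m_1<m_2<\dots$, realize the martingale on $[0,1]$ by setting $\epsilon_k=r_{m_k}$. Define
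\begin{equation}\label{eq:zigzag}
g=\sum_kg_k,\qquad g_k(t)=d_k(t)\dist(t,2^{1-m_k}\mathbb Z).
\end{equation}
Then $(g_1+\dots+g_k)'=M_k$. On each dyadic interval of length $2^{-m_{k-1}}$, the vector $d_k$ is constant and $g_1,\dots,g_{k-1}$ are affine.

\subsection{Spaces without martingale cotype $q$}
Write $X=T(\R^n)\oplus Y$, where $PT=\mathrm{id}$ and $Y=\ker P$. Concatenate independent martingales in $Y$ given by Lemma \ref{lem:bad}(b) with $\varepsilon=2^{-i}$, $i\ge1$. The result is bounded by $1$ and has $S_q=\infty$ almost surely. Choose the $m_k$ increasing so fast that
\[
\sum_k2^{m_{k-1}-m_k}<\infty,\qquad\sum_{j>k}\|g_j\|_\infty\le2^{-k-m_k}.
\]
Let $F(z)=Tz+g(z_1)$ and $\mu=F_\#(\Ln|_{[0,1]^n})$. The map $F$ is bi-Lipschitz, so $\mu$ is $n$-rectifiable.

Put $h=2^{-m_k}$. For a.e. $z^0$ and all large $k$, the interval of radius $10h$ about $z_1^0$ lies in one dyadic interval of length $2^{-m_{k-1}}$. Let $r\in[Ch,2Ch]$ with $C$ a large constant, let $a>\alpha(F(z^0),r)$, and take $L$ as in \eqref{eq:beta}. Denote the direction space of $L$ by $L_0$.

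The second difference of $\dist(\cdot,2h\mathbb Z)$ with step $h$ has modulus at least $h$ on half of each period. By \eqref{eq:beta} and Chebyshev's inequality, there is a point $z$ with $|z-z^0|_\infty\le2h$ for which $z_1$ lies in that half, and $F(z)$ and all the points $F(z\pm he_i)$ are within $O(ah)$ of $L$. The second difference of $F$ in the direction $e_1$ then gives
\[
\dist(d_k(z_1^0),L_0)\lesssim a+2^{-k}.
\]
If $a$ is small, the first differences show that $P|_{L_0}$ has an inverse of norm $\lesssim1$. As $Pd_k=0$, we conclude that $\|d_k(z_1^0)\|\lesssim a+2^{-k}$. If $a$ is not small, this is trivial. Hence $\int_0^1\alpha(x,r)^q\frac{dr}r=\infty$ for $\mu$-a.e. $x$. This completes the proof of Theorem \ref{thm:nec}.

\subsection{Spaces without martingale type $p$}
For $g$ as in \eqref{eq:zigzag}, let $\Omega(t,r)$ be $r^{-1}$ times the uniform distance from $g$ to the affine maps on $[t-r,t+r]\cap[0,1]$.

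\begin{lemma}\label{lem:omega}
Consider a finite dyadic martingale with $S_p\le\varepsilon$. If all the gaps $m_k-m_{k-1}$ are large enough, then $\int_0^1\int_0^\infty\Omega(t,r)^p\frac{dr}r\,dt\lesssim\varepsilon^p$.
\end{lemma}
\begin{proof}
Let $\Omega_k$ be the corresponding quantity for $g_k$, so that $\Omega\le\sum_k\Omega_k$. We have $\Omega_k(t,r)=0$ if $\dist(t,2^{-m_k}\mathbb Z)>r$. In any case
\[
\Omega_k(t,r)\le\min(1,2^{-m_k}/r)\sup_{|s-t|\le r}\|d_k(s)\|.
\]
Let $s_k=2^{-(m_{k-1}+m_k)/2}$, with $s_{k+1}=0$ for the last index $k$. As the gaps tend to infinity, the integral of $\Omega_k^p$ over $r\notin(s_{k+1},s_k]$ tends to $0$. For $r\le s_k$, the supremum equals $\|d_k(t)\|$ outside a union of dyadic intervals of length $2^{-m_k}$ whose measure tends to $0$. Since
\[
\int_0^\infty\min(1,2^{m_k}r)\min(1,2^{-m_k}/r)^p\,\frac{dr}r\lesssim1,
\]
the integral of $\Omega_k^p$ over $r\in(s_{k+1},s_k]$ is $\lesssim\E\|d_k\|^p+o(1)$. These finitely many ranges are disjoint, and the lemma follows.
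\end{proof}

Write $X=X'\oplus\R^{n-1}$. Then $X'$ and its closed hyperplanes do not have martingale type $p$. Constants may depend on this splitting. For a continuous map $\gamma:I\to X'$ on a compact set $I\subset[0,1]$, put
\[
\mu_\gamma=\gamma_\#(\mathcal L^1|_I)\times\mathcal L^{n-1}|_{[0,1]^{n-1}}.
\]
It is convenient to use the coefficient
\[
\tilde\alpha_\mu(x,r)=r^{-1}N_\mu(x,r)\Big(\int\varphi_{B(x,r)}\,d\mu\Big)^{-1/2}.
\]
It satisfies $\alpha\le\tilde\alpha_\mu\le6$. For fixed $r$, it is upper semicontinuous under convergence of $x$ and weak convergence of $\mu$, at points with $x\in\supp\mu$. To see this, keep the plane fixed in the definition of $N_\mu$.

We construct decreasing sets $I_i$, each a finite union of disjoint closed intervals, and injective maps $\gamma_i:I_i\to X'$ which are affine on each interval. We also choose radii $\rho_i\le2^{-i}$ and sets $H_i\subset I_i$ with $|I_i\setminus H_i|\le2^{-i}$, such that for a large constant $C_1$:
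\begin{equation}\label{eq:isolated}
\parbox{0.8\textwidth}{for $t\in H_i$, the ball $B(\gamma_i(t),C_1\rho_i)$ meets only one segment of $\gamma_i(I_i)$ and contains neither of its endpoints.}
\end{equation}
We start with a unit segment. The passage from $i$ to $i+1$ has two steps.

\emph{Step 1.} Consider a component $J$ of $I_i$, on which $\gamma_i$ has velocity $v$. Let $v^*$ be a norm one functional with $v^*(v)=\|v\|$. By Lemma \ref{lem:bad}(a), scaling and stopping, there is a finite dyadic martingale in $\ker v^*$ with $S_p\le2^{-i}\|v\|$ whose final value $M$ satisfies
\[
\|M\|\le4\|v\|,\qquad\Pb(\|M\|\ge3\|v\|)\ge1/2.
\]
Add to $\gamma_i$ the function \eqref{eq:zigzag}, rescaled to $J$ so that its derivative is $M$. Doing this on every component gives a map $\tilde\gamma$. By taking the gaps large we may apply Lemma \ref{lem:omega}, and make $\|\tilde\gamma-\gamma_i\|_\infty$ as small as we please.

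On $J$ the function $v^*\circ\tilde\gamma$ is affine with slope $\|v\|$, and $\tilde\gamma$ is $5\|v\|$-Lipschitz. In particular $\tilde\gamma$ is injective on $I_i$ if the perturbation is small. The speed $\|v+M\|$ is always at least $\|v\|$, and it is at least $2\|v\|$ on half of $J$. Thus
\begin{equation}\label{eq:speed}
\int_{I_i}\|\tilde\gamma'\|^{-1}\le\frac34\int_{I_i}\|\gamma_i'\|^{-1}.
\end{equation}

Let $W_i=H_i\times[C_1\rho_i,1-C_1\rho_i]^{n-1}$. Take $(t,z')\in W_i$, $x=\tilde\gamma(t)+z'$ and $r\le\rho_i$. By \eqref{eq:isolated}, in $B(x,3r)$ the measure $\mu_{\tilde\gamma}$ is a constant multiple of the lift of $\Ln$ to a graph with bounded Lipschitz constant. Over a cube of side $Cr$, couple this graph with a nearly optimal affine graph through $x$, matching points that have the same parameter. Lemmas \ref{lem:window} and \ref{lem:omega} give
\begin{equation}\label{eq:stage}
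\int_{W_i}\int_0^{\rho_i}\tilde\alpha_{\mu_{\tilde\gamma}}(\tilde\gamma(t)+z',r)^p\,\frac{dr}r\,dt\,dz'\lesssim2^{-i}.
\end{equation}

\emph{Step 2.} The map $\tilde\gamma$ is injective and piecewise affine. So we can choose $\rho_{i+1}<\rho_i/2$ and $H_{i+1}$ for which \eqref{eq:isolated} holds for the edges of $\tilde\gamma$, with $2C_1$ in place of $C_1$. Then we remove very small open neighborhoods of the vertices from $I_i$. This defines $I_{i+1}$, and we put $\gamma_{i+1}=\tilde\gamma|_{I_{i+1}}$.

All the displacements and removals made after the choice of a given radius can be arbitrarily small. We make them so small that $I=\bigcap_iI_i$ has positive length, $\gamma_i\to\gamma$ uniformly on $I$, and $\mu=\mu_\gamma$ has the following two properties. First,
\[
\int_{W_i\cap(I\times\R^{n-1})}\int_{\rho_{i+1}}^{\rho_i}\tilde\alpha_\mu(\gamma(t)+z',r)^p\,\frac{dr}r\,dt\,dz'\lesssim2^{-i}.
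\]
This is possible by \eqref{eq:stage}, upper semicontinuity and the reverse Fatou lemma. Second, for $(t,z')\in W_i$ with $t\in I$, and $x=\gamma(t)+z'$,
\[
\mu(B(x,\rho_i))\approx\mu(B(x,3\rho_i))\approx\rho_i^n/\|\gamma_i'(t)\|.
\]
This is possible by \eqref{eq:isolated}.

By the Borel--Cantelli lemma, almost every point of $I\times[0,1]^{n-1}$ belongs to $W_i$ for all large $i$. The first property therefore gives $(A_p)$, and the second gives $(D)$. By \eqref{eq:speed}, $\|\gamma_i'(t)\|\to\infty$ for a.e. $t\in I$. So the lower $n$-density of $\mu$ vanishes almost everywhere. A rectifiable measure in any metric space is carried by bi-Lipschitz images of subsets of $\R^n$ \cite{Ki}, and hence has positive lower density almost everywhere. Thus $\mu$ is not rectifiable, which completes the proof of Theorem \ref{thm:suff}.

\subsection{Condition $(D)$ is needed in $\ell^2$}\label{sec:D}
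Let $\Sigma=\prod_{k\ge1}\{1,\dots,k^2\}$, with the uniform product measure. Take orthonormal vectors $e_w$ indexed by finite words. Map $\sigma\in\Sigma$ to $\sum_ks_ke_{\sigma_1\dots\sigma_k}$, where $2\sum_{j\ge k}s_j^2=k^{-2}$, and let $\mu$ be the image measure. Two sequences which first differ in place $k$ have images at distance $1/k$.

Let $x\in\supp\mu$, $1/k<3r\le1/(k-1)$ and $B=B(x,r)$. All but a fraction $k^{-2}$ of the mass of $3B$ lies at distance $1/k$ from $x$, where $\varphi_B\le9k^{-2}$. Consequently
\[
\alpha(x,r)^2\le\frac{36}{\mu(3B)}\int\varphi_B\,d\mu\lesssim k^{-2}\lesssim r^2.
\]
So $(A_s)$ holds for every $s>0$. On the other hand, $\mu(3B)=((k-1)!)^{-2}=o(r^n)$, and $\mu$ is not $n$-rectifiable.

\end{document}
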